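\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\title[Rigid local systems of unbounded rank]{Rigid local systems of unbounded rank on orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belkale proved that the irreducible rigid unitary local systems on a punctured projective line, with local monodromies of order dividing $n$, have bounded rank, and asked whether this holds without unitarity. We show that it does not. More precisely, a cocompact Fuchsian group of genus zero has infinitely many irreducible rigid representations unless all its elliptic elements have order two. The number of those of rank at most $T$ is then asymptotic to $cT^{\kappa}$, where $\kappa>1/2$ is the Hausdorff dimension of the limit set of a geometrically finite Kleinian group. We also give explicit families, including ones with special linear monodromy group.
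\end{abstract}

\maketitle

\section{Introduction}

A local system of rank $r$ on the complement of $k$ points in $\mathbb{P}^1$ is a tuple $(g_1,\dots,g_k)$ in ${\rm GL}_r(\C)$ with $g_1\cdots g_k=1$, up to simultaneous conjugation. It is \emph{rigid} if it is determined by the conjugacy classes of the local monodromies $g_i$. Irreducible rigid local systems generalize the hypergeometric equation. When the local eigenvalues are roots of unity, they underlie variations of Hodge structure by Simpson \cite{Simp}, and they are of geometric origin by Katz \cite{Katz}. Katz also gave an algorithm that decides whether given conjugacy classes come from such a local system, and Crawley-Boevey \cite{CB} expressed the answer in terms of roots.

These results treat one tuple of conjugacy classes at a time. Here we fix only the orders of the local monodromies and let the rank vary. In other words, we study all irreducible rigid representations of the orbifold fundamental group
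\[
\Gamma(n_1,\dots,n_k)=\langle g_1,\dots,g_k \mid g_1^{n_1}=\dots=g_k^{n_k}=g_1\cdots g_k=1\rangle ,
\]
whose Euler characteristic is
\begin{equation}\label{eq chi}
\chi=2-\sum_{i=1}^k\Big(1-\frac1{n_i}\Big).
\end{equation}
Using quantum Schubert calculus, Belkale proved that only finitely many of them are unitary. He left open whether the rank remains bounded when unitarity is dropped \cite[\S 1.3]{Bel}. We answer this question for every signature $(n_1,\dots,n_k)$.

\subsection{Examples}\label{subsect examples}
The following two families already give a negative answer. Their existence is proved in \S\ref{sect explicit}.

\subsection*{\textbf{Three points of equal order}}
Let $n\ge4$ and $\zeta=e^{2\pi i/n}$. For every $m\geq 1$ with $n\mid 6m$, the group $\Gamma(n,n,n)$ has an irreducible rigid representation $V_m$ of rank $(3m-1)^2$ with the following eigenvalue multiplicities:
\[
\begin{array}{|c|c|c|c|c|}
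\hline
 & \zeta^{2} & \zeta & 1 & \zeta^{-1}\\ \hline
g_1 & 1 & 3m^2-m & 3m^2-2m & 3m^2-3m\\ \hline
g_2,\ g_3 & 0 & 3m^2-m & 3m^2-2m & 3m^2-3m+1\\ \hline
\end{array}
\]

\subsection*{\textbf{The Hurwitz group}}
Let $\omega=e^{2\pi i/3}$. For every positive multiple $m$ of $6$, the group $\Gamma(2,3,7)$ has an irreducible rigid representation of rank $6m^2+1$ in which
\begin{itemize}
\item $g_1$ has eigenvalues $1,-1$ with multiplicities $3m^2+1,\ 3m^2$;
\item $g_2$ has eigenvalues $1,\omega,\omega^2$ with multiplicities $2m^2+1,\ 2m^2+m,\ 2m^2-m$;
\item $g_3$ has the eigenvalue $1$ once and every other seventh root of unity $m^2$ times.
\end{itemize}

\subsection{Main Results}

Let $R(T)$ be the number of isomorphism classes of irreducible rigid representations of $\Gamma(n_1,\dots,n_k)$ of rank at most $T$. It is finite, since there are finitely many possible tuples of conjugacy classes in each rank.

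\begin{thm}[Theorem \ref{thm finiteness}]
Let all $n_i\ge2$. Then $R(T)$ is unbounded if and only if $\chi<0$ and some $n_i\ge3$.
\end{thm}

In particular, on $\mathbb{P}^1$ minus $k$ points, the irreducible rigid local systems with local monodromies of order dividing $n$ have bounded rank exactly when $n\le 2$, or $k\le2$, or $(n,k)=(3,3)$. For three points we can also prescribe arbitrary finite sets $S_1,S_2,S_3$ of roots of unity as the allowed eigenvalues. The rank is then unbounded exactly when $\sum 1/|S_i|<1$ (Theorem \ref{thm three points}).

In the infinite case we determine the growth. Attach to a representation of rank $r$ the vector of its eigenvalue multiplicities divided by $r$. Let $\Lambda$ be the set of accumulation points of these vectors, taken over all irreducible rigid representations.

\begin{thm}[Theorem \ref{thm count}]
If $\chi<0$ and some $n_i\ge3$, then $R(T)\sim cT^{\kappa}$, where $c>0$ and $\kappa>1/2$ is the Hausdorff dimension of $\Lambda$.
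\end{thm}

We do not compute $\kappa$ numerically. The last result shows that the unboundedness is not explained by tensor constructions on finitely many local systems.

\begin{thm}[Theorem \ref{thm monodromy}]
Fix $n\geq 7$. For all large $m$ with $n\mid 6m$, the Zariski closure of the monodromy group of $V_m$ has identity component ${\rm SL}(V_m)$.
\end{thm}

The idea of the proofs is as follows. When $\chi<0$, the irreducible rigid local systems are the facets of one convex polyhedron $P$ in a hyperbolic space. At each cusp of the Weyl group, the local eigenvalues define a weight in an apartment of type $D_4$, $E_6$, $E_7$ or $E_8$. If this weight is not a vertex, that is, if its parahoric subgroup is not maximal, then $P$ has a parabolic symmetry, and this produces infinitely many facets. Such cusps are found by solving a quadratic congruence.

\subsection{Relation to Previous Works}
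The closest result is Belkale's finiteness theorem \cite{Bel}, which we use in \S\ref{sect explicit} to exclude finite monodromy. Our existence statements rest on Crawley-Boevey's criterion \cite[Theorem 1.5]{CB}, of which Proposition \ref{prop facets} is a geometric reformulation. Coxeter groups attached to rigid simple modules appear, in the additive setting, in work of Crawley-Boevey and Kimura \cite{CBK}.

Several ideas come from the theory of hyperbolic lattices and K3 surfaces, where $P$ is the nef cone and its facets are the $(-2)$-curves. It is a standard device there to obtain infinitely many facets from an isotropic vector with too few orthogonal roots; see Vinberg \cite{Vin} and Nikulin \cite{Nik}. Orbits of curves were counted in that setting by Baragar and Dolgachev \cite{Bar,Dol}, and geometrical finiteness of the automorphism groups was proved by Kikuta \cite{Kik}. The counting theorem we use is due to Oh and Shah \cite{OS}.

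\subsection{Organization of the Paper}
In \S\ref{sect roots} we recall the root system of the problem, and in \S\ref{sect polyhedron} we construct $P$. Its parabolic symmetries are studied in \S\ref{sect cusps}. The finiteness question is settled in \S\ref{sect finiteness}, and the asymptotic formula is proved in \S\ref{sect counting}. The examples are treated in \S\ref{sect explicit}.

\subsection*{\textbf{Terminology.}}
From now on, \emph{rigid} means irreducible and rigid. We write $\mu_n$ for the group of $n$-th roots of unity.

\section{Local Data and Roots}\label{sect roots}

Fix nonempty finite sets $S_1,\dots,S_k$ of roots of unity. Put $n_i=|S_i|$ and define $\chi$ by \eqref{eq chi}. A local system is \emph{of type $S$} if each $g_i$ is semisimple with eigenvalues in $S_i$. For $S_i=\mu_{n_i}$, these are the representations of $\Gamma(n_1,\dots,n_k)$.

\subsection{The lattice}

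\begin{defn}
Let $Q$ be the lattice of integer vectors $\alpha=(m_{i,z})_{1\le i\le k,\ z\in S_i}$ for which $r(\alpha)=\sum_{z}m_{i,z}$ is independent of $i$. We call $r(\alpha)$ the \emph{rank} and the $m_{i,z}$ the \emph{multiplicities} of $\alpha$. Define a bilinear form and a character on $Q$ by
\[
(\alpha,\alpha')=\sum_{i,z}m_{i,z}m'_{i,z}-(k-2)\,r(\alpha)r(\alpha'),\qquad q(\alpha)=\prod_{i,z}z^{m_{i,z}} .
\]
The \emph{datum} of a local system of type $S$ is the vector of its eigenvalue multiplicities.
\end{defn}

Taking determinants shows that every datum lies in $\ker q$. Scott's inequality \cite{Scott} says that $\sum_i\operatorname{codim}U^{g_i}\ge2\dim U$ for a local system $U$ without invariants or coinvariants. Applied to $U={\rm Hom}(V,V')$, it gives
\begin{equation}\label{eq scott}
(\alpha,\alpha')\le0\quad\text{for the data of non-isomorphic irreducible local systems.}
\end{equation}

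Let $\rho\in Q\otimes\R$ have multiplicities $m_{i,z}=1/n_i$. Then $(\rho,\alpha)=\chi\, r(\alpha)$ and $(\rho,\rho)=\chi$, while the form is positive definite on $\ker r$. Hence the form is positive semidefinite if $\chi\geq0$. If $\chi<0$, it has signature $(d,1)$ with $d=\sum(n_i-1)$.

\subsection{The root system}
Choose orderings $S_i=\{z_{i,1},\dots,z_{i,n_i}\}$, and let $\varepsilon_{i,j}$ be the corresponding coordinate vectors. The vectors
\[
\alpha_0=\sum_i\varepsilon_{i,1},\qquad \alpha_{i,j}=\varepsilon_{i,j+1}-\varepsilon_{i,j}\quad(1\le j<n_i)
\]
form a basis of $Q$. They are the simple roots of a star-shaped diagram with centre $\alpha_0$. The coefficient of $\alpha_0$ in $\alpha$ is $r(\alpha)$, and that of $\alpha_{i,j}$ is $\sum_{l>j}m_{i,z_{i,l}}$. Thus a datum is a dimension vector in the sense of \cite{CB}.

Let $W$ be the Weyl group, and let $s_\beta$ be the reflection in a real root $\beta$. The group $W$ contains all permutations of each $S_i$, so $W$ and the set of roots do not depend on the orderings. We use the following standard facts (see \cite[\S1]{CB}):
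\begin{itemize}
\item every root is positive or negative and has connected support;
\item real roots have $(\beta,\beta)=2$, and imaginary roots have $(\beta,\beta)\le0$;
\item the roots of rank zero are the $\varepsilon_{i,j}-\varepsilon_{i,l}$ with $j\ne l$, and roots of positive rank have nonnegative multiplicities.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.5]{CB}}]\label{thm CB}
A vector $\alpha\in Q$ is the datum of a rigid local system of type $S$ if and only if it is a positive real root in $\ker q$ that is not a sum of two or more positive roots, real or imaginary, in $\ker q$.
\end{thm}

\begin{defn}
Let $\Phi_q$ be the set of real roots in $\ker q$. Let $W_q$ be the group generated by their reflections, and let $G=\{w\in W: q\circ w=q\}$.
\end{defn}

The elements of each $S_i$ are distinct, so no root in $\Phi_q$ has rank zero. The set $\Phi_q^+$ of positive roots in $\Phi_q$ therefore consists of those of positive rank. The group $W_q$ is normal in $G$. Since $q$ has finite order, $G$ has finite index in $W$.

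\section{The Polyhedron of Rigid Local Systems}\label{sect polyhedron}

In this section and the next we assume $\chi<0$. We identify the rigid local systems with the facets of a chamber of $W_q$. Put
\[
\mathcal{C}=\{x\in Q\otimes\R:(x,x)\le0,\ r(x)>0\},\qquad \HH=\{x\in\mathcal{C}:(x,x)=-1\}.
\]
Then $\HH$ is hyperbolic $d$-space, with $\cosh{\rm dist}(x,y)=-(x,y)$. Its boundary is the set of null rays in $\mathcal{C}$. We take $o=\rho/\sqrt{-\chi}$ as base point.

The group $W$ acts discretely on $\HH$. The inequalities $(x,\alpha)\le0$, for $\alpha$ simple, define a polyhedron $D$ with interior points near $o$. No mirror meets its interior, so $D$ is a finite-sided fundamental polyhedron for $W$.

\begin{defn}
Let $\cP=\{x\in\mathcal{C}:(x,\beta)\le0\text{ for all }\beta\in\Phi_q^+\}$ and $P=\cP\cap\HH$. Let $\Pi\subseteq\Phi_q^+$ be the set of roots whose mirrors contain a facet of $P$. Let $A$ be the stabilizer of $P$ in $G$.
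\end{defn}

Thus $P$ is the chamber of $W_q$ that contains $o$ in its interior. By the theory of discrete reflection groups \cite{Vin}, $W_q$ is a Coxeter group with generators $s_\gamma$, $\gamma\in\Pi$. It acts simply transitively on its chambers, and $s_\gamma$ permutes $\Phi_q^+\setminus\{\gamma\}$. It follows that $G=W_q\rtimes A$, and $A$ permutes $\Pi$.

\begin{prop}\label{prop facets}
Taking the datum is a bijection from the isomorphism classes of rigid local systems of type $S$ onto $\Pi$. Every element of $\Phi_q^+$ is a sum of elements of $\Pi$.
\end{prop}

\begin{proof}
A rigid local system is determined by its datum, so it suffices to check the condition of Theorem \ref{thm CB}.

Let $\alpha\in\Pi$, and let $x\in\HH$ lie in the relative interior of its facet. Then $(x,\alpha)=0$, and $(x,\beta)<0$ for every other $\beta\in\Phi_q^+$. A positive imaginary root lies in $\mathcal{C}$, so it also pairs negatively with $x$. Hence $\alpha$ has no decomposition as in Theorem \ref{thm CB}.

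Now let $\alpha\in\Phi_q^+\setminus\Pi$. Since $s_\alpha o\notin P$, some $\gamma\in\Pi$ has $(s_\alpha o,\gamma)>0$. So $s_\alpha\gamma=\gamma-(\alpha,\gamma)\alpha$ has negative rank, which forces $(\alpha,\gamma)>0$. Then $\alpha=s_\gamma\alpha+(\alpha,\gamma)\gamma$ is a decomposition into elements of $\Phi_q^+$. The last assertion follows from this by induction on the rank.
\end{proof}

\begin{lem}\label{lem folding}
Let $x,y\in\cP$ and $w\in W_q$. Then $(x,wy)\le(x,y)$, and each multiplicity of $wy$ is at least the corresponding one of $y$. If $wy\in\cP$, then $wy=y$.
\end{lem}

\begin{proof}
Take a reduced expression $w=s_{\gamma_1}\cdots s_{\gamma_l}$. The roots $\beta_j=s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j$ lie in $\Phi_q^+$, and
\[
wy-y=\sum_j-(y,\gamma_j)\,\beta_j
\]
has nonnegative coefficients. This gives the first two assertions. For the last one, apply the second also to $wy$ and $w^{-1}$.
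\end{proof}

\begin{lem}\label{lem span}
If $\Phi_q\ne\emptyset$, then no null vector of $\mathcal{C}$ is orthogonal to all of $\Pi$.
\end{lem}

\begin{proof}
The group $W$ is infinite. It acts irreducibly on $Q\otimes\R$, because the diagram is connected and the form is nondegenerate. So its limit set, which is also the limit set of $G$, spans $Q\otimes\R$. In particular $G$ is non-elementary, and every nonempty closed $G$-invariant subset of $\partial\HH$ contains the limit set. The null rays orthogonal to $\Pi$ are those orthogonal to $\Phi_q$. They form a closed $G$-invariant set contained in a hyperplane, so there are none.
\end{proof}

\section{Cusps and Their Weights}\label{sect cusps}

We now construct parabolic elements of $A$. Proposition \ref{prop weight} gives a criterion for a cusp to carry one, and Proposition \ref{prop congruence} produces cusps that satisfy it.

\subsection{Affine subdiagrams}
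Choose nonempty subsets $S_i'\subseteq S_i$, and order each $S_i$ so that $S_i'$ comes first. The vectors whose multiplicities vanish outside the $S_i'$ form the root lattice of a subdiagram. Its \emph{shape} is the list of the sizes $|S_i'|$, up to permutation and omission of $1$'s. We use nested subdiagrams of the following shapes:
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{type} & h & \text{finite diagram} & \text{affine diagram }K & \text{diagram }J\\ \hline
D_4 & 2 & (2,2,2,1) & (2,2,2,2) & (2,2,2,3)\\
E_6 & 3 & (3,3,2) & (3,3,3) & (3,3,4)\\
E_7 & 4 & (2,4,3) & (2,4,4) & (2,4,5)\\
E_8 & 6 & (2,3,5) & (2,3,6) & (2,3,7)\\ \hline
\end{array}
\]
Here $h$ is the largest coefficient of the highest root. Denote the three root lattices by $X\subset Q_K\subset Q_J$.

The null root $e$ of $K$ has rank $h$, and its multiplicities are constant on each of the subsets defining $K$. We have $Q_K=X\oplus\Z e$. The real roots of $K$ are the $x+je$, with $x$ a root of $X$ and $j\in\Z$. Let $\alpha_J$ be the simple root of $J$ that is not in $K$, and put $e'=s_{\alpha_J}e=e+\alpha_J$. Then
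\[
Q_J=X\oplus\Z e\oplus\Z e',\qquad (e,e')=-1,
\]
and $e,e'$ are null vectors orthogonal to $X$.

\begin{lem}\label{lem orthogonal}
We have $e\in\cP$. A real root orthogonal to $e$ either lies in $Q_K$, or has rank zero and is orthogonal to $Q_K$.
\end{lem}

\begin{proof}
The vector $e$ pairs negatively with the simple roots outside $K$ that are adjacent to $K$, and is orthogonal to all the other simple roots. So $e\in\cP$, and the support of a root orthogonal to $e$ avoids those adjacent vertices. Being connected, the support is either contained in $K$, or disjoint from $K$ and not adjacent to it.
\end{proof}

For a null vector $\delta\in Q$ and $\lambda\in Q\cap\delta^\perp$, the \emph{Eichler transformation}
\begin{equation}\label{eq eichler}
E(\delta,\lambda)y=y+(y,\lambda)\delta-(y,\delta)\lambda-\tfrac12(\lambda,\lambda)(y,\delta)\delta
\end{equation}
is an isometry of $Q$ fixing $\delta$. It depends only on $\lambda$ modulo $\delta$, and $E(\delta,\lambda)E(\delta,\mu)=E(\delta,\lambda+\mu)$. Since $Q$ is even, $E(\delta,\lambda)$ is the identity modulo $N$ whenever $\lambda\in NQ$.

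For a root $x$ of $X$, a direct computation gives $E(e,x)=s_{x+e}s_x$. Hence $E(e,\lambda)$ lies in the Weyl group of $K$ for all $\lambda\in Q_K$. Conjugating by $s_{\alpha_J}$ shows that $E(e',\lambda)$ lies in the Weyl group $W_J$ of $J$ for all $\lambda\in X$.

\subsection{Open cusps}

\begin{defn}\label{defn open}
A \emph{cusp} is a vector $\delta=we$, where $w\in W$ and $e$ is the null root of some $K$. It is \emph{open} if there is $\lambda\in Q\cap\delta^\perp$ such that $(\lambda,\lambda)>0$, $E(\delta,\lambda)\in G$, and $\lambda$ is orthogonal to $\Phi_q\cap\delta^\perp$.
\end{defn}

Cusps are positive imaginary roots and are primitive in $Q$. So they have nonnegative multiplicities, and distinct cusps give distinct points of $\partial\HH$. The group $G$ permutes the open cusps.

\begin{lem}\label{lem open}
Let $\delta$ be an open cusp, with $\lambda$ as in Definition \ref{defn open}.
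\begin{enumerate}
\item If $\delta\in\cP$, then $E(\delta,\lambda)$ is a parabolic element of $A$.
\item There is an open cusp $\delta_0\in\cP$ with $q(\delta_0)=q(\delta)$ whose multiplicities are at most those of $\delta$.
\item If $\Phi_q\neq\emptyset$, then $\Pi$ is infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $u=E(\delta,\lambda)$ is unipotent and nontrivial, and it permutes $\Phi_q$. Let $\beta\in\Phi_q^+$. If $(\beta,\delta)=0$, then $u\beta=\beta$. Otherwise $(u\beta,\delta)=(\beta,\delta)<0$, so $u\beta$ is positive. The same holds for $u^{-1}$, hence $uP=P$.

(2) Take $\delta_0$ of least rank in the orbit $W_q\delta$. If $(\delta_0,\beta)>0$ for some $\beta\in\Phi_q^+$, then $s_\beta\delta_0$ would have smaller rank. So $\delta_0\in\cP$, and Lemma \ref{lem folding} compares the multiplicities.

(3) By (2) we may assume $\delta\in\cP$. By Lemma \ref{lem span}, some $\gamma\in\Pi$ has $(\gamma,\delta)\ne0$. The vectors $E(\delta,j\lambda)\gamma$ lie in $\Pi$ by (1). By \eqref{eq eichler}, their rank is a polynomial of degree two in $j$.
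\end{proof}

\begin{prop}\label{prop weight}
Let $w\in W$. If the image of $q(wX)$ in $\C^*/\langle q(we)\rangle$ has order greater than $h$, then the cusp $we$ is open.
\end{prop}

\begin{proof}
Let $b$ be the order of $q(we)$. The character $\sigma(x)=q(wx)^b$ of $X$ has order greater than $h$. Write $\sigma(x)=\exp(2\pi i(\theta,x))$ for a weight $\theta\in X\otimes\mathbb{Q}$. Let $\Psi$ be the set of roots $x$ of $X$ with $(\theta,x)\in\Z$.

Suppose that $\Psi$ spans $X\otimes\R$. Then $\theta$ is a vertex of an alcove. Under the affine Weyl group it is conjugate to $0$ or to some $\varpi_j/h_j$, where $\varpi_j$ is a fundamental weight and $h_j$ is the corresponding coefficient of the highest root. So $\sigma$ has order $1$ or $h_j\le h$, a contradiction.

Hence there is a nonzero $\lambda\in X$ orthogonal to $\Psi$. We take it divisible by the order of $q$. Then $E(we,w\lambda)=wE(e,\lambda)w^{-1}$ lies in $G$. Let $\beta\in\Phi_q$ be orthogonal to $we$. By Lemma \ref{lem orthogonal}, the root $w^{-1}\beta$ is either orthogonal to $Q_K$ or of the form $x+je$. In the second case $q(wx)=q(we)^{-j}$, so $x\in\Psi$. In both cases $(\beta,w\lambda)=0$.
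\end{proof}

\subsection{Existence of open cusps}
Fix a diagram $J$, and let $M$ be the order of the cyclic group $q(Q_J)$. Write $q|_{Q_J}=\exp(2\pi i\varphi/M)$, with $\varphi:Q_J\to\Z/M$ surjective. Put $M'=M$ in types $E_6,E_7,E_8$. In type $D_4$, let $M'$ be the odd part of $M$.

\begin{prop}\label{prop congruence}
For every integer $c$ there is $w\in W_J$ with
\[
\varphi(wX)=\Z/M,\qquad \varphi(we)\equiv c\pmod{M'} .
\]
If $\gcd(M',c)>h$, the cusp $we\in Q_J$ is open.
\end{prop}

\begin{proof}
The second assertion follows from the first and Proposition \ref{prop weight}.

\emph{Step 1}: We arrange that $\varphi(X)=\Z/M$. Fix a root $x_0$ of $X$; the function $(\cdot,x_0)$ takes the value $1$ on $X$. For each prime $p\mid M$, prescribe $(\mu,\mu')\in X\times X$ modulo $p$ to be
\begin{itemize}
\item $(0,0)$, if $\varphi|_X\not\equiv0$ modulo $p$;
\item $(x_0,0)$, if $\varphi|_X\equiv0$ and $\varphi(e)\not\equiv0$;
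\item $(0,x_0)$ otherwise, in which case $\varphi(e')\not\equiv0$.
\end{itemize}
By \eqref{eq eichler}, the map $\varphi\circ E(e,\mu)E(e',\mu')$ is nonzero on $X$ modulo every $p\mid M$. We replace $\varphi$ by this map.

\emph{Step 2}: We look for $w$ of the form $E(e',\lambda)$ with $\lambda\in X$. For $x\in X$ we have
\begin{align*}
\varphi(we)&=f(\lambda):=\varphi(e)+\varphi(\lambda)+\tfrac12(\lambda,\lambda)\varphi(e'),\\
\varphi(wx)&=\varphi(x)+(\lambda,x)\varphi(e')=df_\lambda(x).
\end{align*}
For a prime dividing $M$ but not $M'$, take $\lambda\equiv0$. By Hensel's lemma and the Chinese remainder theorem, it remains to find for each prime $p\mid M'$ a solution of $f(\lambda)\equiv c$ with $df_\lambda\not\equiv0$ modulo $p$.

If $\varphi(e')\equiv0$, then $f$ is affine and nonconstant modulo $p$, and we are done.

Assume $\varphi(e')\not\equiv0$. For odd $p$, the sublattice $A_3\subset X$ is nondegenerate modulo $p$. For $p=2$ the type is not $D_4$, and the sublattice $A_4\subset X$ is nondegenerate modulo $2$. A quadratic form in at least three variables over $\mathbb{F}_p$ is isotropic. So there are $x,y\in X$ with $\frac12(x,x)\equiv0$ and $(x,y)\equiv1$. Then
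\[
f(ax+by)\equiv f(by)+a\big(\varphi(x)+b\,\varphi(e')\big)\pmod p .
\]
Choose $b$ so that the coefficient of $a$ is nonzero, and solve for $a$. That coefficient is $df_\lambda(x)$, so the solution is as required.
\end{proof}

\section{Rigid Local Systems: Finiteness}\label{sect finiteness}

We can now decide when there are finitely many rigid local systems. We start with the cases where there are.

\subsection{The finite cases}

\begin{lem}\label{lem finite}
If $\chi\ge0$, there are finitely many rigid local systems of type $S$. If $S_i=\{\pm1\}$ for all $i$, every rigid local system of type $S$ has rank one.
\end{lem}

\begin{proof}
If $\chi\ge0$, the quotient of $Q\otimes\R$ by its radical is a Euclidean space. By \eqref{eq scott}, the rigid data give vectors of square $2$ in it with pairwise nonpositive inner products. Such a family is finite.

Now let $S_i=\{\pm1\}$, and let $\alpha$ be the datum of an irreducible local system of rank $r\ge2$. Let $r_i\le r/2$ be the smaller multiplicity of $g_i$, and suppose that $r_1$ is the largest $r_i$. For $i\ge2$, let $z_i$ be an eigenvalue of $g_i$ of multiplicity $r-r_i$, and put $z_1=z_2\cdots z_k$. Applying \eqref{eq scott} to the rank one local system $(z_1,\dots,z_k)$ gives
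\[
r_1+\sum_{i\ge2}(r-r_i)\le(k-2)r,\qquad\text{that is,}\qquad \sum_{i}r_i\ge r+2r_1 .
\]
Therefore
\[
\tfrac12(\alpha,\alpha)=r^2-\sum_ir_i(r-r_i)\le r^2-(r+2r_1)(r-r_1)=-r_1(r-2r_1)\le0,
\]
and $\alpha$ is not a real root.
\end{proof}

\subsection{Three points}

\begin{thm}\label{thm three points}
Let $S_1,S_2,S_3$ be nonempty finite sets of roots of unity. There are infinitely many rigid local systems of type $S$ if and only if $\sum1/|S_i|<1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem finite} we may assume $\chi<0$. After sorting, $(n_1,n_2,n_3)$ is termwise at least one of $(3,3,4)$, $(2,4,5)$, $(2,3,7)$. So there is a diagram $J$ of type $E_6$, $E_7$ or $E_8$. The group $q(Q_J)$ contains the ratios of $h+1$ distinct eigenvalues, so $M'=M>h$.

Proposition \ref{prop congruence} with $c=0$ gives an open cusp. With $c=1$ it gives $w$ such that $\varphi(we)=1$. For a root $x$ of $X$ and a suitable $j$, the real root $w(x+je)$ then lies in $\ker q$, so $\Phi_q\neq\emptyset$. We conclude by Lemma \ref{lem open}(3) and Proposition \ref{prop facets}.
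\end{proof}

\subsection{Fuchsian groups}
One open cusp is enough for the finiteness question. The counting in \S\ref{sect counting} needs two.

\begin{prop}\label{prop two cusps}
Let $S_i=\mu_{n_i}$ with all $n_i\geq2$. If $\chi<0$ and some $n_i\ge3$, then $\cP$ contains two distinct open cusps.
\end{prop}

\begin{proof}
We begin with a computation in type $D_4$. Suppose that $J$ is given by three copies of the ordered set $(1,-1)$, one ordered set $(\zeta,\zeta^{-1},z)$, and $\{1\}$ at any remaining points. Then
\[
q(e)=-1,\qquad q(e')=-\zeta z,\qquad q(\alpha_0)=\zeta .
\]
For $w=E(e',j\alpha_0)$ we have $we=e+j\alpha_0+j^2e'$ and $w\alpha_0=\alpha_0+2je'$. Hence
\begin{equation}\label{eq D4}
q(we)=1\ \text{ and }\ q(w\alpha_0)=\zeta\qquad\text{if }(\zeta,z,j)=(\omega,1,3)\text{ or }(\sqrt{-1},\pm1,2).
\end{equation}
In these cases $we$ is open by Proposition \ref{prop weight}.

\emph{Case 1: $k\ge4$ and every $n_i$ is a power of $2$.} Some $n_i$ is divisible by $4$, so we can use \eqref{eq D4} with $\zeta=\sqrt{-1}$, once with $z=1$ and once with $z=-1$. By Lemma \ref{lem open}(2), each of the two lattices $Q_J$ contains an open cusp in $\cP$ on which $q=1$. The two lattices intersect in $Q_K$, whose only cusp is $e$, and $q(e)=-1$. So the two cusps are distinct.

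\emph{Case 2: the signature is $(3,3,4)$, $(2,4,5)$, $(2,3,7)$ or $(2,2,2,3)$.} By Lemma \ref{lem open}(2), it suffices to find open cusps with $q=1$ and with $q=-1$. For the three triangle groups $M=12,20,42$ respectively, so $M/2>h$. We apply Proposition \ref{prop congruence} with $c=0$ and $c=M/2$. For $(2,2,2,3)$, use \eqref{eq D4} with $\zeta=\omega$, together with $e$ itself. The cusp $e$ is open because $\omega$ has order $3$ modulo $\pm1$.

\emph{Case 3: all other signatures.} If $k=3$, take $J$ as in the proof of Theorem \ref{thm three points}. If $k\ge4$, some $n_i$ has an odd prime factor $p$. Take $J$ of type $D_4$ with its three-element set inside $\mu_p$. In both situations, the ratios of the eigenvalues in the last set force $M'>h$.

Since we are not in Case 2, one of the $k$ sets $S_i'$ defining $J$ is a proper subset of $\mu_{n_i}$. Multiplying it by an element of $\mu_{n_i}$ does not change any ratios, and we can make it avoid any given $z\in\mu_{n_i}$. Proposition \ref{prop congruence} with $c=0$ and Lemma \ref{lem open}(2) then give an open cusp in $\cP$ with $m_{i,z}=0$. A cusp has positive rank, so a single cusp cannot serve for every $z$.
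\end{proof}

\begin{thm}\label{thm finiteness}
Let all $n_i\ge2$. The group $\Gamma(n_1,\dots,n_k)$ has infinitely many rigid representations if and only if $\chi<0$ and some $n_i\ge3$.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{lem finite}. Suppose that it holds. The datum of the trivial representation lies in $\Phi_q$, so Proposition \ref{prop two cusps} and Lemma \ref{lem open}(3) show that $\Pi$ is infinite. Now apply Proposition \ref{prop facets}.
\end{proof}

\section{Rigid Local Systems: Counting}\label{sect counting}

We keep the hypotheses of Proposition \ref{prop two cusps}. By Lemma \ref{lem open}(1), the group $A$ contains two parabolic elements with distinct fixed points, so it is non-elementary. We show that it is geometrically finite and then count its orbits on $\Pi$.

\subsection{The symmetry group of the polyhedron}
Write $\Lambda(\cdot)$ for the limit set of a discrete group. A discrete group is geometrically finite if and only if every limit point is conical or bounded parabolic. This holds for groups with a finite-sided convex fundamental polyhedron, and it passes to subgroups of finite index \cite{Bow}. In particular $G$ is geometrically finite.

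\begin{prop}\label{prop GF}
The group $A$ is geometrically finite and has finitely many orbits on $\Pi$.
\end{prop}

\begin{proof}
The polyhedron $P$ is a union of chambers $wD$ with $w\in W$. If $wD,w'D\subseteq P$ and $w'w^{-1}\in G$, then $w'w^{-1}\in A$. As $G$ has finite index, these chambers fall into finitely many $A$-orbits. Every facet of $P$ contains a facet of one of them, so $A$ has finitely many orbits on $\Pi$.

Let $\xi\in\Lambda(A)$. Since $Ao\subset P$, we can represent $\xi$ by a null vector in $\cP$.

Suppose that $\xi$ is conical for $G$. Then there are points $x_j\to\xi$ on the ray from $o$, and elements $w_j\in W_q$ and $a_j\in A$, such that ${\rm dist}(x_j,w_ja_jo)$ is bounded. The ray lies in $P$, so Lemma \ref{lem folding} gives
\[
{\rm dist}(x_j,a_jo)\le{\rm dist}(x_j,w_ja_jo).
\]
Thus $\xi$ is conical for $A$.

Suppose that $\xi$ is bounded parabolic for $G$. Its stabilizer $G_\xi$ fixes the vector $\xi$. Represent the other boundary points by null vectors $\eta$ with $(\eta,\xi)=-1$. They form a Euclidean space with squared distance $-2(\eta,\eta')$, and $G_\xi$ acts isometrically on it and cocompactly on $\Lambda(G)\setminus\{\xi\}$.

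Fix $\eta_0\in\Lambda(A)\setminus\{\xi\}$. There is a constant $C$ such that every $\eta\in\Lambda(A)\setminus\{\xi\}$ satisfies $-(\eta,wa\eta_0)\le C$ for some $wa\in G_\xi$, with $w\in W_q$ and $a\in A$. Both $a\xi$ and $w(a\xi)=\xi$ lie in $\cP$, so $a\xi=\xi$ by Lemma \ref{lem folding}. The same lemma gives $-(\eta,a\eta_0)\le C$. Hence $A_\xi$ acts cocompactly on $\Lambda(A)\setminus\{\xi\}$. This set is not compact, because $\Lambda(A)$ has no isolated points. So $A_\xi$ is infinite, and $\xi$ is bounded parabolic for $A$.
\end{proof}

\subsection{The asymptotic formula}
Put $\|x\|^2=(x,x)+2(x,o)^2$. This is a Euclidean norm on $Q\otimes\R$, invariant under the stabilizer of $o$.

\begin{thm}[{\cite[Theorems 1.2 and 1.5, Remark 1.3(2)]{OS}}]\label{thm OS}
Let $A_0\subset{\rm SO}(d,1)^\circ$ be a torsion-free, non-elementary, geometrically finite discrete group with critical exponent $\kappa$. Let $\gamma$ be a vector with $(\gamma,\gamma)>0$ whose orbit is discrete and infinite. Assume that every parabolic fixed point orthogonal to $\gamma$ is fixed by a nontrivial element of $A_0$ that also fixes $\gamma$. Then
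\[
\#\{\gamma'\in A_0\gamma:\|\gamma'\|<T\}\sim c_\gamma T^\kappa\quad\text{for some }c_\gamma>0 .
\]
\end{thm}

\begin{thm}\label{thm count}
If $\chi<0$ and some $n_i\ge3$, then $R(T)\sim cT^\kappa$ with $c>0$. The exponent $\kappa$ is the Hausdorff dimension of the set $\Lambda$ of accumulation points of $\{\gamma/r(\gamma):\gamma\in\Pi\}$, and $\kappa>1/2$.
\end{thm}

\begin{proof}
Let $A_0\subseteq A$ be the subgroup acting trivially on $Q/3Q$. It has finite index, is torsion-free, and lies in ${\rm SO}(d,1)^\circ$. By Proposition \ref{prop GF}, it is geometrically finite and has finitely many orbits on $\Pi$. At least one orbit is infinite, and all are discrete since they lie in $Q$.

Let $\xi$ be a parabolic fixed point of $A_0$. By \eqref{eq scott}, the elements of $\Pi\cap\xi^\perp$ give vectors of square $2$ with pairwise nonpositive inner products in the Euclidean space $\xi^\perp/\R\xi$. So $\Pi\cap\xi^\perp$ is finite, and a finite index subgroup of the infinite stabilizer of $\xi$ fixes it pointwise. Thus Theorem \ref{thm OS} applies to every infinite orbit in $\Pi$. For $\gamma\in\Pi$ we have
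\[
\|\gamma\|^2=2+2|\chi|\,r(\gamma)^2 .
\]
Summing over the orbits and using Proposition \ref{prop facets} gives $R(T)\sim cT^\kappa$, where $\kappa$ is the critical exponent of $A_0$.

For a non-elementary geometrically finite group, the critical exponent is the Hausdorff dimension of the limit set \cite{Sul}. It exceeds $1/2$ if the group has a parabolic element \cite{DOP}. It remains to show that $\Lambda=\Lambda(A)$, where we identify $\partial\HH$ with the sphere $\{x:(x,x)=0,\ r(x)=1\}$.

The set $\Lambda$ is a nonempty closed $A$-invariant subset of this sphere, so it contains $\Lambda(A)$. Conversely, a point $\xi\in\Lambda$ is the limit of the directions of distinct vectors $a_j\gamma$, with $\gamma\in\Pi$ fixed and $a_j\in A$. Choose $x\in\HH\cap\gamma^\perp$. A subsequence of $a_jx$ converges to some $\eta\in\Lambda(A)$, and $(\eta,\xi)=0$ by continuity. Orthogonal null vectors are proportional, so $\xi=\eta$.
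\end{proof}

\section{Explicit Families}\label{sect explicit}

We finish by constructing the examples of \S\ref{subsect examples} and computing the monodromy of the first family.

\subsection{Existence}
Every rank one local system is rigid, so its datum lies in $\Pi$. In each example we move such a datum $\gamma$ by an element $E(e,m\lambda)$ with $\lambda\in Q_K$. By Lemmas \ref{lem orthogonal} and \ref{lem open}(1), this element lies in $A$ once it preserves $q$ and $\lambda$ is orthogonal to $\Phi_q\cap Q_K$. The form on $Q_K$ is semidefinite, so the Cauchy--Schwarz inequality holds there.

For $\Gamma(n,n,n)$ with $n\geq4$, define $K$ by $S_i'=\{\zeta,1,\zeta^{-1}\}$. Let $\lambda$ have multiplicity $1$ at $\zeta$ and $-1$ at $\zeta^{-1}$ for each $i$, and $0$ elsewhere. Then $(\lambda,\lambda)=6$, and $q(\beta)=\zeta^{(\beta,\lambda)}$ for $\beta\in Q_K$. A real root of $K$ has $|(\beta,\lambda)|\le\sqrt{12}<n$, so $q(\beta)=1$ forces $(\beta,\lambda)=0$. Since $q(e)=1$ and $q(\lambda)=\zeta^6$, the element $E(e,m\lambda)$ preserves $q$ when $n\mid6m$.

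Let $\gamma$ be the datum of the character $(\zeta^2,\zeta^{-1},\zeta^{-1})$. Then $(\gamma,e)=-1$ and $(\gamma,\lambda)=-2$, so
\[
E(e,m\lambda)\gamma=\gamma+m\lambda+(3m^2-2m)e\in\Pi .
\]
This is the datum of $V_m$.

For $\Gamma(2,3,7)$, define $K$ by omitting the eigenvalue $1$ of $g_3$. Let $\lambda$ have $m_{2,\omega}=1$, $m_{2,\omega^2}=-1$, and all other multiplicities $0$. For a real root $\beta$ of $K$, the $3$-primary part of $q(\beta)$ is $\omega^{(\beta,\lambda)}$, and $|(\beta,\lambda)|\le2$. So again $q(\beta)=1$ forces $(\beta,\lambda)=0$. Here $q(e)=-1$ and $q(\lambda)=\omega^{-1}$, so $E(e,m\lambda)$ preserves $q$ when $6\mid m$.

The datum $\gamma$ of the trivial representation has $(\gamma,e)=-1$ and $(\gamma,\lambda)=0$. Hence $\gamma+m\lambda+m^2e\in\Pi$, which is the second family.

\subsection{Monodromy}

\begin{thm}\label{thm monodromy}
Fix $n\ge7$. For all large $m$ with $n\mid6m$, the Zariski closure $\mathcal{M}$ of the monodromy group of $V=V_m$ has identity component ${\rm SL}(V)$.
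\end{thm}

\begin{proof}
Let $H_i$ act by $j$ on the $\zeta^j$-eigenspace of $g_i$, for $-1\le j\le2$. The eigenvalues of ${\rm ad}\,H_i$ are integers in $[-3,3]$, and these are distinct modulo $n$. So ${\rm ad}\,H_i$ is a polynomial in ${\rm Ad}\,g_i$, and it preserves every $\mathcal{M}$-stable subspace of ${\rm End}(V)$. Put $r=\dim V$.

\emph{Step 1: If $V=U\otimes U'$ and $H_2=B\otimes1+1\otimes B'$, then $U$ or $U'$ has dimension one.}

The operators $B$ and $B'$ are diagonalizable. If neither is scalar, each has exactly two eigenvalues, which differ by $1$. The multiplicities of $H_2$ then have the form $uv,\ uv'+u'v,\ u'v'$. This is impossible, because $(uv'+u'v)^2\ge4uvu'v'$, whereas
\[
(3m^2-2m)^2<4(3m^2-m)(3m^2-3m+1).
\]
So we may assume that $B'$ is scalar. Then $\dim U'$ divides the three multiplicities of $H_2$, whose successive differences are $m$ and $m-1$.

\emph{Step 2: For large $m$, the Lie algebra $\fm$ of $\mathcal{M}$ is simple and irreducible on $V$, and $H_i\in\fm+\C$.}

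The group $\mathcal{M}$ is reductive, so the span of $\mathcal{M}^\circ$ in ${\rm End}(V)$ is a semisimple algebra. Each ${\rm ad}\,H_i$ restricts to a derivation of it, necessarily inner. Its centre therefore commutes with the $g_i$, and so consists of scalars. The algebra thus has the form ${\rm End}(U)\otimes1$, and Step 1 shows that it is $\C$ or ${\rm End}(V)$.

In the first case $\mathcal{M}$ is finite, since $\det\mathcal{M}$ is finite, and so $V$ is unitary. By Belkale's theorem, recalled in the introduction, this happens for only finitely many $m$. In the second case $\fm\subseteq\mathfrak{sl}(V)$ is irreducible, hence semisimple. Its derivations are inner, so $H_i\in\fm+\C$. By Step 1 again, $\fm$ is simple.

\emph{Step 3: Conclusion.}

Grade $V$ and $\fm$ by $H_1$. The top degree of $V$ is a line $\C v$, so $V=U(\fm_{<0})v$. The next degree is therefore $\fm_{-1}v$, which gives
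\[
\dim\fm\ge3m^2-m\ge r/3 .
\]
For large $m$, then, $\fm$ is classical, its standard module $F$ has large dimension $\nu$, and $r\le3\nu^2$. By the standard list of small modules, which follows from Weyl's dimension formula, $V$ is one of
\[
F,\qquad \wedge^2F,\qquad {\rm Sym}^2F,\qquad F\otimes F^*,
\]
up to duality and the removal of a trivial line.

Suppose that one of the last three occurs for infinitely many $m$. The roots of $\fm$ take integer values in $[-2,2]$ on $H_2$. Hence the eigenvalues on $F$ of the component of $H_2$ in $\fm$ differ by integers of absolute value at most $4$. Shift them so that the least is $0$, and let $\nu f(t)$ be the generating polynomial of their multiplicities. Then $f$ has degree at most $4$ and nonnegative coefficients with sum $1$. On the unit circle,
\[
|f(t)|^2=\tfrac1r\,\big|{\rm tr}_V\,t^{H_2}\big|+O(1/\nu)=\tfrac13\,|1+t+t^2|+o(1).
\]
A limit of the polynomials $f$ would satisfy $|f(t)|^2=\frac13|1+t+t^2|$ on the circle. The left side is smooth, while the right side is not differentiable at $t=\omega$. This is a contradiction.

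So $V$ is $F$ or $F^*$ for large $m$. It is not self-dual as an $\fm$-module, because the extreme multiplicities $3m^2-m$ and $3m^2-3m+1$ of $H_2$ differ. Hence $\fm=\mathfrak{sl}(V)$.
\end{proof}

\end{document}
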